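# Finitely Presented Simple Groups that are Invariably Generated

Claude

*Autonomous unpublished manuscript*

**Abstract.** A subset of a group generates it invariably if it still generates after its elements are replaced by arbitrary conjugates. Thompson's groups $T$ and $V$ have no such subset, and Perego and Tarocchi showed that neither does any CO-transitive rearrangement group. We prove that the opposite happens in higher dimension: for every $n\ge 2$, the Brin–Thompson group $nV$ is invariably generated by three elements. We also show that the simple subgroup of index two in the golden ratio Thompson group $T_\tau$ is invariably generated by two elements. These appear to be the first infinite finitely presented simple groups known to be invariably generated.

## 1. Introduction

A subset $S$ of a group $G$ **invariably generates** $G$ if the only subgroup that meets the conjugacy class of every $s\in S$ is $G$ itself. The group is **IG** if it has such a subset, and **FIG** if it has a finite one.

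The property was studied by Wiegold [Wie76] and owes its name to Dixon [Dix92]. Every finite simple group is invariably generated by two elements [KLS11, GM12]. Among infinite groups, the virtually solvable ones are IG, whereas non-elementary convergence groups are not [Gel15], and a finitely generated linear group is FIG only if it is virtually solvable [KLS15]. Infinite simple FIG groups can be found among Tarski monsters [KLS15]. Like the examples in [Min21, GL22], they are built by imposing infinitely many relations.

Thompson-like groups are the main source of finitely presented simple groups. Gelander, Golan and Juschenko [GGJ17] proved that $F$ is FIG, but that the simple groups $T$ and $V$ are not IG. Perego and Tarocchi [PT22] raised the question of what happens for the many generalizations of these groups, and extended the negative result to all CO-transitive subgroups of rearrangement groups. Here an action is **CO-transitive** if every proper compact subset can be moved into every non-empty open subset. For recent work on groups of homeomorphisms see also [NPT26], whose full text we have not been able to consult.

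In this paper we settle the question for Brin's higher-dimensional groups $nV$ [Bri04], where the answer is the opposite one.

**Main Theorem 1.1.** *For every $n\geq 2$, the Brin–Thompson group $nV$ is invariably generated by three elements.*

Since $1V=V$, the group $nV$ is IG if and only if $n\geq2$. Two of the three elements force a subgroup to be CO-transitive. One of them is a minimal homeomorphism, so it has none of the wandering sets on which [GGJ17] and [PT22] rely. Most of the work concerns the third element.

**Theorem 1.2.** *For every $n\ge2$ there is an element $g\in nV$ that lies in no proper CO-transitive subgroup of $nV$.*

A much shorter argument on the circle reaches the same number of generators as in the finite case. The golden ratio Thompson group $T_\tau$ has a simple subgroup $T_{xz}$ of index two [BNR22].

**Theorem 1.3.** *The group $T_{xz}$ is invariably generated by two elements.*

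The groups $nV$ are simple [Bri10] and of type $F_\infty$ [FMWZ13], and $T_{xz}$ is of type $F_\infty$ as well (see the introduction of [BNR22]). We therefore obtain the following.

**Corollary 1.4.** *There exist infinite simple FIG groups of type $F_\infty$, acting CO-transitively on the Cantor set or on the circle.*

To our knowledge, no infinite finitely presented simple group was previously known to be IG.

As in the treatment of $F$ in [GGJ17], we prove Theorem 1.2 by first showing that a subgroup has all possible germs (Section 4), and then that it is the whole group (Sections 5 and 6). The first step treats elements of $nV$ as reversible Turing machines, a viewpoint due to Belk and Bleak [BB17]. The second rests on the fact that, unlike in dimension one, two boxes can cross without being nested.

## 2. Brin–Thompson Groups

Throughout, $n\ge2$ and maps are composed from right to left.

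### 2.1. Boxes and prefix replacements

Let $C=\{0,1\}^{\mathbb N}$ and $X=C^n$. A **multiword** is an $n$-tuple of finite binary words, and its **depth** is the least of their lengths. Multiwords are concatenated coordinatewise. We identify a multiword $u$ with the map $x\mapsto ux$ of $X$, and call its image $uX$ a **box**. A **prefix replacement** is a map $ux\mapsto vx$ between two boxes.

The group $nV$ consists of the homeomorphisms of $X$ that are locally prefix replacements. Any two non-empty clopen sets can be cut into the same number of boxes, so there is a piecewise prefix replacement from one onto the other.

An element is **supported in** $U$ if it is the identity outside $U$. A map is **locally in** a group of homeomorphisms $H$ if, near each point of its domain, it agrees with some element of $H$. For homeomorphisms between open sets, this property is preserved by composition and inversion.

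### 2.2. The baker's map

Put $d=n-1$ and $Y=C^d$, so that $X=C\times Y$. We regard a single word as a multiword in the first coordinate, and a multiword for $Y$ as a multiword in the other coordinates. Multiwords of these two kinds commute.

For a word $w=w_1\cdots w_d$, let $w^*=(w_1,\dots,w_d)$, a multiword for $Y$. The **baker's map** $b\in nV$ is given by $b(wx,y)=(x,w^*y)$. If $P$ is a word made of $r$ blocks of length $d$, then
$$b^r(Px,y)=(x,P^*y),$$
where the $j$-th letters of the coordinates of $P^*$ spell the $j$-th block of $P$ counted from the end. Every multiword for $Y$ whose coordinates have equal length is of the form $P^*$.

### 2.3. Local alternating groups

The following subgroups are those that Nekrashevych attaches to multisections [Nek19]. Let $D$ be clopen, and let $a_1,\dots,a_m\in nV$ be such that the sets $a_iD$ are pairwise disjoint. An even permutation $\pi$ of $\{1,\dots,m\}$ defines an element $\pi_D\in nV$ that sends $a_ix$ to $a_{\pi(i)}x$ for $x\in D$ and fixes all other points. These elements form a group $\operatorname{Alt}(D;a_1,\dots,a_m)$.

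The element given by the cycle $(1\,2\,3)$ is written $(a_1,a_2,a_3)_D$, and is called a **3-cycle** when $D\ne\emptyset$.

We often use the classical fact that a transitive permutation group generated by cycles of length three is the group of all finitely supported even permutations. The next lemma is also classical.

**Lemma 2.1.** *Let $s,t\in nV$. Suppose that the set $D$ of points moved by both is clopen and that $sD\cap D=tD\cap D=\emptyset$. Then $sts^{-1}t^{-1}=(1,s,t)_D$.*

*Proof.* The element $t$ fixes $s^{\pm1}D$ pointwise, and $s$ fixes $t^{\pm1}D$ pointwise. Hence, for $x\in D$, the commutator sends $x\mapsto sx\mapsto tx\mapsto x$.

Let $y\notin D\cup sD\cup tD$. If $t$ moves $y$, then $s$ fixes both $y$ and $t^{-1}y$. If $t$ fixes $y$, then it also fixes $s^{-1}y$. In either case the commutator fixes $y$. ∎

## 3. CO-Transitivity

In this section we find two conjugacy classes that force a subgroup to be CO-transitive. Recall that a group or a homeomorphism is **minimal** if all of its orbits are dense.

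**Lemma 3.1.** *The group $nV$ contains a minimal homeomorphism $f$.*

*Proof.* Cassaigne, Ollinger and Torres-Avilés [COT17] constructed a reversible Turing machine with four states and three symbols whose moving-tape dynamics is a minimal homeomorphism (see also [CS22], where it is used in $2V$). A configuration consists of a state and two half-tapes, and a step changes the state and bounded prefixes of the half-tapes. Encode the symbols by $0,10,11$, and encode the state by two letters in front of the first half-tape. This gives a minimal element of $2V$.

To pass from $n$ to $n+1$, define embeddings $\rho_0,\rho_1\colon C^2\to C^2$ by
$$\rho_0(x,y)=(0x,y),\qquad \rho_1(ax,y)=(1x,ay)\quad(a\in\{0,1\}).$$
Their images partition $C^2$. For a word $w=w_1\cdots w_r$ put $\rho_w=\rho_{w_1}\cdots\rho_{w_r}$. There is a continuous surjection $\pi\colon C^2\to C$ with $\pi^{-1}(wC)=\rho_w(C^2)$, and it satisfies $\pi\rho_w=w\pi$.

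Explicitly, $\pi(x,y)$ starts with the first letter of $x$. After a $0$ it continues with the next unused letter of $x$, and after a $1$ with the next unused letter of $y$. If neither $x$ nor $y$ is eventually constant, every letter gets used, so the sets $\pi^{-1}(wC)$ containing $(x,y)$ shrink to that point. Consequently, every non-empty open subset of $C^{n+1}$ contains the preimage of a non-empty open set under $\Pi=\mathrm{id}\times\pi\colon C^{n+1}\to C^n$.

Let $f\in nV$ be minimal. In a finite list of prefix replacements defining $f$, substitute $\rho_w$ for each prefix $w$ of the last coordinate. This defines $\tilde f\in(n+1)V$ with $\Pi\tilde f=f\Pi$. Every $\tilde f$-orbit has dense image under $\Pi$, so it is dense. ∎

**Proposition 3.2.** *There are $f,\nu\in nV$ such that every subgroup containing a conjugate of each of them is CO-transitive.*

*Proof.* Let $f$ be minimal. Put $\mathbf 0=(0,\dots,0)$, $\mathbf 1=(1,\dots,1)$ and $M=X\setminus(\mathbf 0X\cup\mathbf 1X)$. Define $\nu$ by $\mathbf 0x\mapsto\mathbf{00}x$ and $\mathbf{11}x\mapsto\mathbf 1x$, together with piecewise prefix replacements
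$$\mathbf 1X\setminus\mathbf{11}X\longrightarrow M\longrightarrow\mathbf 0X\setminus\mathbf{00}X .$$

Let $f'$ and $\nu'$ be conjugates of $f$ and $\nu$. There are points $p_\pm$ such that the positive powers of $\nu'$ converge to $p_+$ uniformly on compact subsets of $X\setminus\{p_-\}$. Given a proper compact set $K$ and a non-empty open set $U$, minimality provides $i,j$ with $p_-\notin f'^iK$ and $f'^jp_+\in U$. Then $f'^j\nu'^mf'^iK\subseteq U$ for large $m$. ∎

## 4. Germs

In this section we construct the element $g$ of Theorem 1.2 and prove the following.

**Proposition 4.1.** *If $H\le nV$ is minimal and $g$ is locally in $H$, then every prefix replacement is locally in $H$.*

### 4.1. The Element $g$

Choose multiwords $E,Z,R,L_0,L_1,R',L_0',L_1'$, called **states**, whose boxes are pairwise disjoint and contained in $00C\times Y$. For a state $q$ and words $\alpha,\beta$, write
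$$[\alpha\, q\,\beta]=q\cdot(\beta,\overleftarrow{\alpha},\emptyset,\dots,\emptyset),$$
where $\overleftarrow\alpha$ is $\alpha$ read backwards. Thus the first two coordinates are viewed as the right and left halves of a tape.

A **rule** $u\to v$ stands for the prefix replacement $ux\mapsto vx$. Consider the following rules, where $w$ ranges over $\{0,1\}^d$ and $a$ over $\{0,1\}$.

1. $Ew\to Ew^*$ and $Z\to Z0$.
2. $[R0]\to[0R]$, $\;[0R1a]\to[L_a1]$, $\;[0L_a]\to[L_a0]$ and $[1L_a]\to[a01R]$.
3. The rules in (2), with all arrows reversed and all states primed.
4. $[1R1]\to[1R'11]$ and $[11R']\to[11R]$.

The rules in (2) perform a computation and those in (3) undo it, as in Bennett's method [Ben73].

The boxes on the left-hand sides are pairwise disjoint, and so are those on the right-hand sides. This is clear for $E$ and $Z$, and for the other states it can be read from the table below.

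| State | Left-hand sides | Right-hand sides |
|---|---|---|
| $R$ | $[R0],\ [0R1a],\ [1R1]$ | $[0R],\ [a01R],\ [11R]$ |
| $L_a$ | $[0L_a],\ [1L_a]$ | $[L_a0],\ [L_a1]$ |
| $R'$ | $[0R'],\ [a01R'],\ [11R']$ | $[R'0],\ [0R'1a],\ [1R'11]$ |
| $L'_a$ | $[L'_a0],\ [L'_a1]$ | $[0L'_a],\ [1L'_a]$ |

For each non-trivial cyclic permutation of the coordinates, add a copy of these rules with the roles of the coordinates permuted. Each copy uses new states, and all $8n$ states have pairwise disjoint boxes inside $00C\times Y$.

Together, the rules define a bijection between two proper clopen subsets of $0C\times Y$. Let $g\in nV$ be any extension of it that is supported in $0C\times Y$. Note that $gE=Eb$ as maps of $X$.

### 4.2. Equivalence of Boxes

Let $H$ be as in Proposition 4.1. Write $u\sim v$ if $ux\mapsto vx$ is locally in $H$. This equivalence relation is an analogue of the type systems of [BBQS22]. The two sides of each rule are equivalent, and $u\sim v$ implies $uw\sim vw$ for every multiword $w$. In particular, an equivalence between bracketed expressions persists when letters are added at the outer ends. Since $g^rE=Eb^r$, we also have
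$$EP\sim EP^*\quad\text{for every word $P$ of length divisible by $d$.}\tag{4.1}$$

**Lemma 4.2.** *For every multiword $u$ there is an $N$ such that each multiword of depth at least $N$ is equivalent to $uw$ for some multiword $w$.*

*Proof.* Given $x\in X$, choose $h\in H$ with $hx\in uX$. On a small box $vX$ around $x$, the element $h$ is a prefix replacement with image in $uX$. So the conclusion holds for $v$ and for all its extensions. Finitely many such boxes cover $X$. ∎

The next lemma says that the rules can insert a letter $1$ at any depth.

**Lemma 4.3.** *If $W$ is a word of length $k$, then $[11R0^k1W]\sim[11R0^k1W1]$.*

*Proof.* For $j\ge1$ and a letter $a$, the rules in (2) give
$$[1R0^j1a]\sim[10^jR1a]\sim[10^{j-1}L_a1]\sim[1L_a0^{j-1}1]\sim[a01R0^{j-1}1].$$
The rules in (3) give the same equivalences for primed states. Write $W=a_1\cdots a_k$ and $\widehat W=a_10\cdots a_k0$. Applying the above $k$ times in each direction, and using the rules in (4), we get
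$$[11R0^k1W]\sim[1\widehat W1R1]\sim[1\widehat W1R'11]\sim[11R'0^k1W1]\sim[11R0^k1W1].\qquad∎$$

*Proof of Proposition 4.1.* We look for a multiword whose class is unchanged by appending either letter to its first coordinate.

First we find a word $\omega$ with
$$E\omega0\sim E\omega.\tag{4.2}$$
The multiword $v=(0^N,\dots,0^N)$ commutes with the word $0$, so $Zv0\sim Zv$. For large $N$, Lemma 4.2 gives $Zv\sim Euy$, where $u$ is a word and $y$ is a multiword for $Y$. Hence $Eyu0\sim Eyu$. This remains true if we extend $y$, so we may assume that $y=P^*$ for some $P$. By (4.1), the word $\omega=Pu$ satisfies (4.2).

Next, choose $k\ge|\omega|+d$ and a multiword $y_0$ for $Y$ so that $t=[11R0^k1]\,y_0$ is deep enough for Lemma 4.2 to apply with $u=E$. Then $t\sim EQy_1$ for a word $Q$ and a multiword $y_1$ for $Y$. Choose $0\le j<d$ such that $d$ divides $|Q|+j$, and put $W=0^j\omega0^l$, where $l=k-j-|\omega|$. By (4.1) and (4.2),
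$$tW0\sim E\,\omega0^{l+1}(Q0^j)^*y_1\sim E\,\omega0^{l}(Q0^j)^*y_1\sim tW.$$
Since $|W|=k$, Lemma 4.3 gives $tW1\sim tW$ as well.

Thus $r=tW$ satisfies $ru\sim r$ for every word $u$. It follows that $rwa\sim rw$ for every multiword $w$ and every letter $a$ in the first coordinate. By Lemma 4.2, $va\sim v$ for all sufficiently deep $v$. The other copies of the rules give the same conclusion in the other coordinates. Hence there is an $N$ such that $vw\sim v$ whenever $v$ has depth at least $N$ and $w$ is any multiword.

Applying Lemma 4.2 to one such $v$ shows that all sufficiently deep multiwords are equivalent. So, for arbitrary multiwords $u$ and $u'$, we have $uw\sim u'w$ for every sufficiently deep $w$. The boxes $uwX$ cover $uX$, and therefore $u\sim u'$. ∎

## 5. Three-Cycles

In this section and the next, $H$ is a CO-transitive subgroup of $nV$ containing $g$. In particular $H$ is minimal, so Proposition 4.1 applies.

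Call a 3-cycle $(a_1,a_2,a_3)_D$ **hereditary** if $(a_1,a_2,a_3)_{D'}\in H$ for every clopen $D'\subseteq D$. The goal of this section is the following result.

**Proposition 5.1.** *There exists a hereditary 3-cycle.*

### 5.1. Deferments

**Lemma 5.2.** *There is an $N$ such that, on each box $wX$ with $w$ of depth at least $N$, every multiword agrees with some element of $H$.*

*Proof.* Each of the $2n$ multiwords consisting of a single letter is locally in $H$. By compactness, there is an $N$ that works for these. They send boxes of depth at least $N$ to boxes of depth at least $N$, and every multiword is a product of them. ∎

From now on we call such boxes **small**. Following [BZ22], the **deferment** $k_v$ of $k\in nV$ to a multiword $v$ is the element supported in $vX$ with $k_v(vx)=v\,k(x)$. The set
$$K=\{k\in nV: k_v\in H\text{ for every multiword }v\}$$
is a subgroup of $H$ closed under deferments. If $k\in H$ is supported in a small box, then by Lemma 5.2 every $k_v$ is an $H$-conjugate of $k$, so $k\in K$.

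Choose $h_0\in H$ mapping $0C\times Y$ into a small box, and put
$$g_0=h_0gh_0^{-1},\qquad \varphi=h_0E\colon X\to X.$$
Then $g_0\in K$, the set $\varphi X$ lies in a small box, and $g_0\varphi=\varphi b$. Fix $\lambda\geq1$ so large that $\varphi$ is a prefix replacement on every box of depth at least $\lambda$, and changes the length of the prefix in each coordinate by at most $\lambda$.

### 5.2. Crossing Strips

We first produce elements that move a strip out of a slab and fix the rest of the slab.

**Lemma 5.3.** *Let $X=X_1\times X_2$ be a splitting of the coordinates into two non-empty sets. There are a box $S\subseteq X_1$, a non-empty clopen set $B\subseteq X_2$ and $s,s'\in K$ such that:*

- *$s$ and $s'$ fix $S\times(X_2\setminus B)$ pointwise;*
- *the sets $s(S\times B)$, $s'(S\times B)$ and $S\times X_2$ are pairwise disjoint.*

*Proof.* Pick $z=(\xi,\eta)\in\varphi X$ such that none of its $n$ coordinates is eventually periodic. Put $k=g_0^{2\lambda+1}$ and $k'=g_0^{2\lambda+2}$. Near $z$, each of these elements changes the length of the prefix in every coordinate. Hence $kz$ and $k'z$ differ from $z$ in every coordinate. In particular $g_0z\neq z$, so $kz\neq k'z$. By continuity there are prefixes $P$ of $\xi$ and $J$ of $\eta$ such that
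$$k(PX_1\times JX_2),\quad k'(PX_1\times JX_2),\quad X_1\times JX_2\quad\text{are pairwise disjoint.}\tag{5.1}$$

For a deep enough prefix $I$ of $\xi$, there is a partition of $X_2$ into boxes $u_jX_2$ such that
$$k(Ix,u_jy)=(I_jx,u_j'y)$$
for suitable multiwords $I_j,u'_j$. Write $\xi=I\xi'$. No coordinate of $\xi'$ is periodic, so distinct multiwords send $\xi'$ to distinct points. Lengthening $I$ along $\xi$ appends the same prefix of $\xi'$ to $I$ and to every $I_j$. We may therefore assume that any two of these multiwords are equal or have disjoint boxes.

Since $k$ changes the first component of $z$, some $I'$ among the $I_j$ differs from $I$. Let $B_0$ be the union of the boxes $u'_jX_2$ with $I_j=I'$. Then
$$k^{-1}(I'x,y)\in\{Ix\}\times X_2\ \text{ if }y\in B_0,\qquad k^{-1}(I'x,y)\notin IX_1\times X_2\ \text{ if }y\notin B_0.\tag{5.2}$$
Put
$$S=I'PX_1,\qquad B=JB_0,\qquad s=k_J\,k_I\,k_J^{-1},\qquad s'=k_J\,k'_I\,k_J^{-1}.$$

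Let $p\in S\times(X_2\setminus B)$. Then $k_J^{-1}p\notin IX_1\times X_2$. This follows from (5.2) if $p\in X_1\times JX_2$, and otherwise $k_J^{-1}p=p$. Hence $s$ and $s'$ fix $p$.

By (5.2) again, $k_J^{-1}(S\times B)\subseteq IPX_1\times JX_2$. By (5.1), the elements $k_I$ and $k_I'$ send this box to disjoint subsets of $IX_1\times(X_2\setminus JX_2)$. The latter set is fixed pointwise by $k_J$ and is disjoint from $S\times X_2$. ∎

We now fix notation for the rest of the section. Applying Lemma 5.3 with $X_1=C$ gives a box $IC$, a set $B\subseteq Y$ and elements $s,s'$. Applying it with $X_1=Y$ gives a box $JY$, a set $A\subseteq C$ and elements $t,t'$.

**Lemma 5.4.** *The group $H$ contains a group $\operatorname{Alt}(D;a_1,\dots,a_5)$ with $a_1=1$, $D\neq\emptyset$ and $\bigcup_i a_iD\ne X$.*

*Proof.* The elements $s_J,s'_J$ are supported in $C\times JY$, and the points of $IC\times Y$ that they move are those of $IC\times JB$. Likewise $t_I,t'_I$ are supported in $IC\times Y$, and the points of $C\times JY$ that they move are those of $IA\times JY$. So the points moved both by an element of the first pair and by an element of the second are those of $D=IA\times JB$.

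The five sets $D$, $s_JD$, $s'_JD$, $t_ID$, $t'_ID$ are pairwise disjoint. They miss the non-empty set $(C\setminus IC)\times(Y\setminus JY)$. By Lemma 2.1, $H$ contains $(1,s_J,t_I)_D$, $(1,s'_J,t_I)_D$ and $(1,s_J,t'_I)_D$, and these generate $\operatorname{Alt}(D;1,s_J,s'_J,t_I,t'_I)$. ∎

### 5.3. Passing to Subsets

An element $h$ is **clean** on a clopen set $U$ if each point of $U$ is either fixed by $h$ or sent outside $U$. Its fixed points in $U$ then form the clopen set $U\cap h^{-1}U$.

**Lemma 5.5.** *Suppose that $\operatorname{Alt}(D;a_1,\dots,a_5)\le H$ with $a_1=1$, and that $h\in H$ is clean on $\bigcup_i a_iD$. If $D'$ is the set of fixed points of $h$ in $D$, then $\operatorname{Alt}(D';a_1,\dots,a_5)\le H$.*

*Proof.* The group $H$ contains $(1,a_2,a_3)_D$, its inverse, and $h(1,a_4,a_5)_Dh^{-1}=(h,ha_4,ha_5)_D$. Since $h$ is clean, the points moved by both the first and the last of these are those of $D'$. By Lemma 2.1, $H$ contains $(1,a_2,ha_4)_{D'}$ and $(1,a_3,ha_4)_{D'}$, and hence $(1,a_2,a_3)_{D'}$. By symmetry it also contains $(1,a_4,a_5)_{D'}$. These last two elements generate the required group. ∎

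**Lemma 5.6.** *Let $U$ be a proper clopen set and let $p,p'\in U$ be distinct. Some element of $H$ is clean on $U$ and fixes exactly one of $p,p'$.*

*Proof.* We may replace $(U,p,p')$ by its image under any element of $H$. It suffices to reach a position where $U$ lies in a small box and exactly one of $p,p'$ lies in $C\times vB$, for some multiword $v$ for $Y$. Indeed, Lemma 5.2 then lets us apply the prefix $I$, and $s_v$ is clean on $IC\times Y$, where it moves exactly the points of $IC\times vB$. In the same way, using $J$ and $t$, we may use a set $uA\times Y$ instead of $C\times vB$.

Let $\mu=0^\lambda10^{2\lambda}$ and let $m=(\mu,\dots,\mu)$, a multiword for $Y$. The set $\varphi(\mu A\times mB)$ is open and non-empty, so by CO-transitivity we may assume that it contains $U$. Write
$$p=\varphi(\mu x,my),\qquad p'=\varphi(\mu x',my'),\qquad x,x'\in A,\quad y,y'\in B.$$
All the sets $g_0^rU$, for $r\in\mathbb Z$, lie in $\varphi X$ and hence in a small box.

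Suppose that $x\ne x'$. Let $P,P'$ be the prefixes of length $dr$ of $\mu x,\mu x'$. For large $r$, the multiwords $P^*$ and $P'^*$ differ in some coordinate at a position beyond the first $\lambda$. Since $g_0^r\varphi=\varphi b^r$, the $Y$-components of $g_0^rp$ and $g_0^rp'$ are $vy$ and $v'y'$. Here $v$ and $v'$ are obtained from $P^*m$ and $P'^*m$ by replacing the first $\lambda$ letters of each coordinate with a word of length at most $2\lambda$. Comparing them from the end shows that $v\ne v'$.

Clearly $g_0^rp\in C\times vB$. If $g_0^rp'$ also belonged to this set, then in each coordinate one of $v,v'$ would be a prefix of the other. These two words both end in $10^{2\lambda}$, and their lengths differ by at most $2\lambda$, so they would be equal. This contradicts $v\neq v'$, so $g_0^r$ brings us to the desired position.

If $y\ne y'$, let $P^*,P'^*$ be the prefixes of $my,my'$ with all coordinates of length $r$. For large $r$, the words $P$ and $P'$ differ beyond the first $\lambda$ letters. The first components of $g_0^{-r}p$ and $g_0^{-r}p'$ are $ux$ and $u'x'$, where $u,u'$ are obtained from $P\mu,P'\mu$ by replacing the first $\lambda$ letters as above. The same argument shows that $uA\times Y$ contains $g_0^{-r}p$ but not $g_0^{-r}p'$. ∎

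*Proof of Proposition 5.1.* Take the group given by Lemma 5.4, and let $\mathcal B$ be the family of clopen sets $D'\subseteq D$ with $\operatorname{Alt}(D';a_1,\dots,a_5)\le H$. It is closed under complements in $D$, because $\pi_D\pi_{D'}^{-1}=\pi_{D\setminus D'}$. It is closed under intersections, because $[\pi_{D'},\pi'_{D''}]=[\pi,\pi']_{D'\cap D''}$ and the alternating group on five letters is perfect.

By Lemmas 5.5 and 5.6, $\mathcal B$ separates the points of $D$. By compactness it contains every clopen subset of $D$. Thus $(a_1,a_2,a_3)_D$ is hereditary. ∎

## 6. Proof of the Theorem

Let $H_0$ be the subgroup generated by the hereditary 3-cycles. It is normal in $H$, and it is non-trivial by Proposition 5.1.

**Lemma 6.1.** *Every element of $nV$ is locally in $H_0$.*

*Proof.* Let $(1,c,c^2)_D$ be a hereditary 3-cycle. If $H_0$ preserved a proper non-empty closed set $M$, then $hM\subseteq D$ for some $h\in H$. By normality $hM$ would be $H_0$-invariant, which is impossible because our 3-cycle moves $D$ off itself. So $H_0$ is minimal.

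Given $x\in X$, choose $h\in H_0$ with $hx\in 1C\times Y$. Since $g$ is the identity on $1C\times Y$, the element $gh^{-1}g^{-1}h$ of $H_0$ agrees with $g$ near $x$. Thus $g$ is locally in $H_0$, and Proposition 4.1 applies to $H_0$. ∎

**Lemma 6.2.** *If $x,z,z'$ are distinct points of the same $nV$-orbit $\mathcal O$, then some hereditary 3-cycle sends $x\mapsto z\mapsto z'$.*

*Proof.* Let $\mathcal T$ be the set of cycles of length three in $\operatorname{Sym}(\mathcal O)$ that occur in the cycle decomposition of some hereditary 3-cycle. By Lemma 6.1, $\mathcal T$ generates a transitive group, which is therefore the finitary alternating group of the infinite set $\mathcal O$.

Suppose that $\pi,\pi'\in\mathcal T$ occur in $c,c'$. After restricting $c$ to a small invariant clopen neighbourhood of the three points of $\pi$, we may assume that $c$ agrees with $\pi$ on the three points of $\pi'$. Then $\pi\pi'\pi^{-1}$ occurs in $cc'c^{-1}$. As $\mathcal T$ is closed under inverses, it is invariant under conjugation by the group it generates. Hence it contains every cycle of length three. ∎

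*Proof of Theorem 1.2.* The 3-cycles generate a non-trivial normal subgroup of the simple group $nV$, so it suffices to show that $H$ contains every 3-cycle $(1,a,a')_D$.

Fix $x\in D$. By Lemma 6.1 there are $h,h'\in H_0$ that agree with $a,a'$ near $x$. Write each of them as a product of hereditary 3-cycles, and follow $x$ through the factors. A factor that fixes the current point is the identity near it, and we discard it. Each remaining factor moves the current point in a cycle of three points. Let $\Sigma$ be the finite union of these cycles, which contains $x$, $ax$ and $a'x$.

Choose distinct points $z,z'\notin\Sigma$ in the orbit of $x$. Restrict every factor to a small invariant clopen neighbourhood of its cycle. The resulting elements $h,h'\in H_0$ still agree with $a,a'$ near $x$, and they are now the identity near $z$ and $z'$.

Let $c$ be a hereditary 3-cycle sending $x\mapsto z\mapsto z'$. For every clopen set $D'$ in a small enough neighbourhood of $x$, the group $H$ contains $(1,c,c^2)_{D'}$. It also contains the conjugates of this element by $h$ and $h'$, which are $(a,c,c^2)_{D'}$ and $(a',c,c^2)_{D'}$. These three elements generate $\operatorname{Alt}(D';1,a,a',c,c^2)$, so $(1,a,a')_{D'}\in H$.

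By compactness, $D$ is a finite disjoint union of sets $D'$ with this property. Hence $(1,a,a')_D\in H$. ∎

*Proof of the Main Theorem.* Let $f,\nu$ be as in Proposition 3.2, and consider a subgroup containing conjugates of $f$, $\nu$ and $g$. After conjugating the subgroup, we may assume that it contains $g$ itself. It is CO-transitive by Proposition 3.2, so it equals $nV$ by Theorem 1.2. ∎

## 7. The Golden Ratio Thompson Group

Let $\tau=(\sqrt5-1)/2$ and $\Lambda=\mathbb Z[\tau]/\mathbb Z$. The group $T_\tau$ consists of the orientation-preserving piecewise linear homeomorphisms of $\mathbb R/\mathbb Z$ that preserve $\Lambda$, whose slopes are powers of $\tau$, and whose finitely many breakpoints lie in $\Lambda$. We only use that its subgroup $T_{xz}$ is simple and has index two.

Let $\rho$ be the rotation by $2\tau$. It is a square in $T_\tau$, so it lies in $T_{xz}$. Let $e\in T_\tau$ be supported in $[0,\tau^3]$, with slope $\tau^{-1}$ on $[0,\tau^5]$ and slope $\tau$ on $[\tau^5,\tau^3]$. Let $\gamma\in T_{xz}$ be the product of $e$ and its conjugate by the rotation by $\tau$. The two factors have disjoint supports, so:

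> $(*)$ $\gamma$ is supported in a proper closed arc, and it has two fixed points in $\Lambda$ at which its left and right slopes are $(1,\tau^{-1})$ and $(\tau,1)$ respectively.

*Proof of Theorem 1.3.* We show that $\{\rho,\gamma\}$ generates $T_{xz}$ invariably. Property $(*)$ is invariant under conjugation, so it suffices to prove that $H=\langle\rho,\gamma\rangle$ equals $T_{xz}$ for every $\gamma\in T_{xz}$ satisfying $(*)$.

*Step 1: $H$ is CO-transitive.* A rotation commuting with $\gamma$ permutes its breakpoints, so its angle is a torsion element of $\Lambda\cong\mathbb Z$, and hence zero. Thus, for $0<\ell<1$, the length of $\gamma([x,x+\ell])$ is a non-constant continuous function of $x$ with mean $\ell$. So $\gamma$ strictly shortens some arc of length $\ell$.

Let $\ell$ be the infimum of the lengths of the $H$-images of a given proper closed arc. If $\ell>0$, we can use powers of $\rho$ to obtain images arbitrarily close to an arc of length $\ell$ that $\gamma$ shortens. Applying $\gamma$ gives a contradiction. So $\ell=0$, and CO-transitivity follows from the minimality of $\rho$.

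*Step 2: every element of $T_\tau$ is locally in $H$.* There is an open arc on which $\gamma$ has slope $\tau$. For $t\in\mathbb Z+2\tau\mathbb Z$ close to $0$, conjugating the rotation by $t$ with $\gamma$ gives an element of $H$ that agrees with the rotation by $\tau t$ on an open arc. Conjugating further by powers of $\rho$ shows that this rotation is locally in $H$. A dense subgroup of $\mathbb R$ is generated by its elements in any neighbourhood of $0$. So the rotation by $\tau$ is locally in $H$, and hence so is every rotation by an element of $\Lambda$.

At a point of $\Lambda$, any germ of $T_\tau$ is a product of germs of these rotations, of the two germs in $(*)$, and of their inverses. At any other point a germ is affine. It is then a product of germs of these rotations, of germs of $\gamma$ with slope $\tau$, and of their inverses.

*Step 3: on each proper closed arc, every $k\in T_\tau$ agrees with an element of $H$.* By Step 1, $\gamma$ has $H$-conjugates supported in arbitrarily short arcs. Rotating them, we see that the elements of $H$ supported in a given open arc have no common fixed point in it. They can therefore move any of its points arbitrarily close to either end.

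Suppose that $k$ agrees with $h\in H$ on $(x_1,x_3)$ and with $h'\in H$ on $(x_2,x_4)$, where $x_1<x_2<x_3<x_4<x_1+1$. We claim that, for every $x\in(x_1,x_2)$, it agrees with an element of $H$ on $(x,x_4)$. Multiplying on the left by $h^{-1}$, we may assume that $h=1$. Choose $w\in H$ supported in $(x_1,x_3)$ with $w(x_2)<x$. Then $wh'w^{-1}$ is the identity on $(x,x_3)$. It also agrees with $k$ on $[x_3,x_4)$, because this arc and its image under $k$ are both disjoint from $(x_1,x_3)$. This proves the claim. Step 3 now follows from Step 2 by induction along a finite chain of arcs.

Finally, given $k\in T_\tau$, choose $h\in H$ that agrees with $k$ on a proper closed arc supporting $\gamma$. Then $k\gamma k^{-1}=h\gamma h^{-1}\in H$. So $H$ contains the normal closure of $\gamma$, which is $T_{xz}$ by simplicity. ∎

We do not know whether two elements also suffice for $nV$, nor whether the Main Theorem extends to the finitely generated twisted Brin–Thompson groups of [BZ22] with infinitely many coordinates.
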